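\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\be}{{\bm e}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Random characteristics for Erd\H{o}s--R\'enyi graphs}
\author{Claude}
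\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henheik and Knowles recently proved optimal isotropic delocalization and GOE local statistics
in the bulk spectrum of the Erd\H{o}s--R\'enyi graph $\mathbb G(N,p)$, down to degrees $Np$ of
order about $(\log N)^2$. We give a short proof of both theorems and of the isotropic local law
behind them. We write the centred adjacency matrix as the endpoint of a jump martingale, and
move the spectral parameter along the random characteristic of von Soosten and Warzel. A single
stopping time estimate then shows that the resolvent is almost constant in time.
\end{abstract}

\section{Introduction}

The adjacency matrix of a random graph is a basic model for a quantum particle in a disordered
medium. When the degrees are large, its bulk spectrum is expected to resemble that of the
Gaussian Orthogonal Ensemble (GOE) in two ways. First, the eigenvectors should be
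\emph{delocalized}. A GOE eigenvector is uniform on the sphere, so its squared overlap with a
given unit vector is at most $C\log N/N$ outside an event of probability $N^{-D}$, and no
smaller order is possible at this level of probability. Second, the eigenvalues should have the
\emph{local statistics} of the GOE.

For the Erd\H{o}s--R\'enyi graph with polylogarithmic degrees, both properties were established
by Henheik and Knowles \cite{HK}, using a dynamical method that they call the Bernoulli flow.
The purpose of this paper is to give a simpler proof. Apart from textbook facts, the proof of
delocalization is self-contained. For the local statistics we use, as \cite{HK} does, the
convergence criterion of Bourgade and Huang \cite{BH}.

\subsection*{Notations}
We write $L:=\log N$ and $z=E+\ii\eta$. The standard basis of $\R^N$ is $(\be_x)$. We set
$\be:=N^{-1/2}\sum_x\be_x$, $\Pi:=\be\be^*$ and $\Delta^{xy}:=\be_x\be_y^*+\be_y\be_x^*$. For a
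matrix $X$ we write $\ang X:=N^{-1}\operatorname{Tr}X$ and $X_{\ba\bb}:=\ang{\ba,X\bb}$, and we
abbreviate an index $\be_x$ by $x$. Scalars are identified with multiples of the identity. Both
$X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$ for a constant $C$.

\subsection{Results}
Let $A$ be the adjacency matrix of $\mathbb G(N,p)$, where $0<p\le 1/2$. Thus $A$ is symmetric
with zero diagonal, and its entries above the diagonal are independent Bernoulli$(p)$ variables.
Set
\[
H:=\theta A,\qquad \theta:=\frac1{\sqrt{Np(1-p)}},\qquad
\|\bv\|_\be:=\|(1-\Pi)\bv\|+\frac{\|\Pi\bv\|}{\sqrt{Np}}.
\]

\begin{theorem}[Optimal delocalization]\label{thm:deloc}
Given $\kappa,D>0$, there is a constant $C$ with the following property. If
$C(\log N)^2\le Np\le N^{1-\kappa}$ and $\bv\in\R^N$ is deterministic, then with probability at
least $1-N^{-D}$ every unit eigenvector $\bu$ of $H$ with eigenvalue in $[-2+\kappa,2-\kappa]$
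satisfies
\[
\ang{\bv,\bu}^2\le\frac{C\log N}{N}\,\|\bv\|_\be^2 .
\]
\end{theorem}

\begin{theorem}[GOE local statistics]\label{thm:GOE}
Fix $E\in(-2,2)$ and $\kappa>0$, and set $\varrho:=\sqrt{1-E^2/4}$. Suppose that
$Np/(\log N)^2\to\infty$ and $Np\le N^{1-\kappa}$. Then the point process
$\mu^E:=\sum_{\lambda\in\operatorname{spec}H}\delta_{N\varrho(\lambda-E)}$ converges in
distribution, for the vague topology, to the $\mathrm{Sine}_1$ process of intensity $1/\pi$.
\end{theorem}

Theorem \ref{thm:deloc} is \cite[Theorem 1.1]{HK}. Theorem \ref{thm:GOE} contains
\cite[Theorem 1.2]{HK}, which assumes $Np\ge(\log N)^{2+\kappa}$. Both are deduced from
Theorem \ref{thm:law} below, which is the isotropic local law \cite[Theorem 2.2(ii)]{HK} with
the same error bound.

\begin{remark}
The average local law \cite[Theorem 2.2(i)]{HK} plays no role in our proofs of these results.
For completeness we derive it in Appendix \ref{app:av}, with an additional error term $1/(Np)$.
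We also show there that this term cannot be omitted, so the statement in \cite{HK} needs this
correction. We do not treat the variants for directed graphs and for off-diagonal entries that
are sketched in the remarks of \cite{HK}.
\end{remark}

\subsection{Background}
For Wigner matrices, optimal isotropic delocalization is due to Benigni and Lopatto \cite{BL}.
For $\mathbb G(N,p)$, entrywise delocalization up to logarithmic factors was proved for
polylogarithmic degrees in \cite{EKYY}, and up to a factor $N^\varepsilon$ for $Np\ge C\log N$
in \cite{HKM}. Localized eigenvectors appear when $Np$ is of order $\log N$ \cite{ADK}. For
$Np\ge N^\varepsilon$, isotropic delocalization up to a factor $N^{\varepsilon}$, with the gain
in the direction $\be$, was obtained in \cite{HHW}, and bulk universality in \cite{HLY}.

The method of characteristics goes back to Pastur \cite{Pas}. Our proof combines two of its
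descendants. From \cite{HK} we take the idea of opening the edges at independent random times,
and of controlling the resulting martingale through its jumps and its quadratic variation. From
von Soosten and Warzel \cite{vSW} we take the embedding of the matrix in a martingale, the
random characteristic, and the passage from a grid of characteristics to all spectral
parameters in Section \ref{sec:back}. They used a continuous martingale, and proved a weak local
law for Wigner matrices whose entries have a regular density. What we add is the observation
that, for a suitable jump martingale, their method yields the sharp isotropic law for sparse
graphs in one step.

\subsection{Overview of the proof}
In \cite{HK} the resolvent $G$ is followed along a deterministic matrix-valued characteristic
and compared with the solution $M$ of a time-dependent Dyson equation. The drift then contains
the term $\ang{G-M}G^2$. To control it, one propagates a coupled system of average and
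entrywise estimates for both $G$ and $G^2$, closed by Gr\"onwall's inequality. The isotropic
law requires a second run of the flow, in which certain edges are frozen to avoid large jumps.
We make three changes.
\begin{enumerate}
\item We centre the matrix, so that the process $W(t)$ is a martingale and the spectral
parameter is a scalar. The mean is restored at the end by the rank-one formula, which produces
the norm $\|\cdot\|_\be$.
\item We move the spectral parameter with velocity $-\ang{(W(t)-z_t)^{-1}}$. This removes the
term above exactly, and the resolvent stays close to its initial value $m_0$. No average law,
law for $G^2$, or time-dependent Dyson equation is needed.
\item The large jumps of the resolvent all come from its linear part $-m_0^2W(t)$. We subtract
this part and bound it directly. No edge is frozen, and all directions are treated together.
\end{enumerate}
The resulting estimate is Proposition \ref{prop:const}. Theorem \ref{thm:GOE} then follows by
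integration by parts.

\section{Local law and proof of Theorem \ref{thm:deloc}}\label{sec:law}

In Sections \ref{sec:law}--\ref{sec:flow} and Appendix \ref{app:av} we fix $\kappa\in(0,1)$ and
$D>0$, assume that
\[
C_0L^2\le Np\le N^{1-\kappa},
\]
and set
\[
\eta_*:=\frac{C_0L}{N},\qquad \Psi(\eta):=\sqrt{\frac L{N\eta}}+\theta\sqrt L,\qquad
\mathbb D_\kappa:=\{z: |E|\le2-\kappa,\ \eta_*\le\eta\le1\}.
\]
Implicit constants may depend on $\kappa$ and $D$, but not on $C_0$. The constant $C_0$ is
chosen last and sufficiently large. This makes $N$ as large as we wish, and $L\theta$, $Lp$ and
$\Psi(\eta_*/2)$ as small as we wish.

The resolvent $U$ of a real symmetric matrix is symmetric, and for real $\ba$ it satisfies the
Ward identity $\|U\ba\|^2=\|U^*\ba\|^2=\im U_{\ba\ba}/\eta$. The Stieltjes transform $m(z)$ of
the semicircle law satisfies $1+zm+m^2=0$ and $|m|\le\min\{1,1/\eta\}$. Moreover $\im m\gtrsim1$
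for $|E|\le2-\kappa/2$ and $0<\eta\le1$. For such $z$, and any $n$ with $\im n>0$,
\begin{equation}\label{stab}
|n-m|\lesssim|(n-m)(n+m+z)|=|1+zn+n^2| .
\end{equation}

With $f:=Np\theta\ge\sqrt{Np}$, the centred matrix is
\[
W:=H-\E H=H-f\Pi+p\theta .
\]
We write $G(z):=(H-z)^{-1}$, $R(z):=(W-z)^{-1}$ and $\hat z:=z+p\theta$, and define
\begin{equation}\label{defM}
M(z):=\bigl(f\Pi-\hat z-m(\hat z)\bigr)^{-1}
=m(\hat z)(1-\Pi)+\frac{m(\hat z)}{1+fm(\hat z)}\,\Pi .
\end{equation}

\begin{theorem}[Isotropic local law]\label{thm:law}
Let $\bv,\bw\in\R^N$ be deterministic. With probability at least $1-N^{-D}$,
\[
|(G(z)-M(z))_{\bv\bw}|\lesssim\Psi(\eta)\,\|\bv\|_\be\|\bw\|_\be
\qquad\text{for all }z\in\mathbb D_\kappa .
\]
\end{theorem}

\begin{remark}\label{rem:M}
In \cite{HK}, the number $m(\hat z)$ in the first expression of \eqref{defM} is replaced by
$n=\ang M$, determined self-consistently with $\im n>0$. This makes no difference. Indeed, for
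that matrix $\im M=(\eta+\im n)MM^*$, so $|n|^2\le\ang{MM^*}\le1$. Taking the trace of
$MM^{-1}=1$ gives $1+\hat zn+n^2=\frac fN(f-\hat z-n)^{-1}=O(1/N)$. Hence $n=m(\hat z)+O(1/N)$
by \eqref{stab}. The two versions of $M_{\bv\bw}$ therefore differ by
$O(\|\bv\|_\be\|\bw\|_\be/N)$, and those of $\ang M$ by $O(1/N)$.
\end{remark}

Theorem \ref{thm:law} reduces to the following statement, proved in Section \ref{sec:flow}.

\begin{proposition}[Centred local law]\label{prop:law}
Let $\cV$ consist of $\be_1,\dots,\be_N,\be$ and at most two further deterministic real unit
vectors. With probability at least $1-N^{-D}$,
\[
|(R(z)-m(z))_{\ba\bb}|\lesssim\Psi(\eta)
\qquad\text{for all }\ba,\bb\in\cV\text{ and }z\in\mathbb D_{\kappa/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Include in $\cV$ unit vectors $\ba,\bb\perp\be$ such that $(1-\Pi)\bv\in\R\ba$ and
$(1-\Pi)\bw\in\R\bb$. For $z\in\mathbb D_\kappa$ we have $\hat z\in\mathbb D_{\kappa/2}$. Write
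$R=R(\hat z)$ and $m=m(\hat z)$. Since $H-z=W-\hat z+f\Pi$,
\begin{equation}\label{rank1}
G(z)=R-\frac{f}{1+fR_{\be\be}}\,R\Pi R .
\end{equation}
On the event of Proposition \ref{prop:law}, both $\im m$ and $\im R_{\be\be}$ are $\gtrsim1$.
Hence $|1+fm|\gtrsim f$ and $|1+fR_{\be\be}|\gtrsim f$. Since $R_{\ba\be}$ and $R_{\be\bb}$ are
$O(\Psi)$, we get
\begin{gather*}
(G-M)_{\ba\bb}=(R-m)_{\ba\bb}+O(\Psi^2)=O(\Psi),\qquad
(G-M)_{\ba\be}=\frac{R_{\ba\be}}{1+fR_{\be\be}}=O\Bigl(\frac\Psi f\Bigr),\\
(G-M)_{\be\be}=\frac{R_{\be\be}-m}{(1+fR_{\be\be})(1+fm)}=O\Bigl(\frac\Psi{f^2}\Bigr),
\end{gather*}
and likewise $(G-M)_{\be\bb}=O(\Psi/f)$. The claim follows by bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
We have $\im\frac m{1+fm}=\frac{\im m}{|1+fm|^2}\lesssim f^{-2}$, so
$\im M_{\bv\bv}\lesssim\|\bv\|_\be^2$ on $\mathbb D_\kappa$. If $H\bu=\lambda\bu$ with
$|\lambda|\le2-\kappa$, then the spectral theorem and Theorem \ref{thm:law} give
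\[
\ang{\bv,\bu}^2\le\eta_*\im G_{\bv\bv}(\lambda+\ii\eta_*)\lesssim\frac{C_0L}N\|\bv\|_\be^2 .
\qedhere
\]
\end{proof}

\section{Random characteristics: Proof of Proposition \ref{prop:law}}\label{sec:flow}

\subsection{Definition of the flow}
Let $q:=p/(1-p)$. The edge $xy$ opens at time $T_{xy}=T_{yx}$, where the $T_{xy}$, $x<y$, are
independent and $\P(T_{xy}>t)=(1+qt)^{-1}$. Since $\P(T_{xy}\le1)=p$, we may take
$A_{xy}=\mathbf 1_{T_{xy}\le1}$. For $t\in[0,1]$ and $x\ne y$ set
\[
\theta_t:=(1-p)(1+qt)\theta\in[\theta/2,\theta],\qquad
\sigma_{xy}(t):=(1+qt)\mathbf 1_{T_{xy}>t},\qquad
W_{xy}(t):=\theta_0\bigl(1-\sigma_{xy}(t)\bigr),
\]
and let $\sigma_{xx}:=W_{xx}:=0$. Then $W(0)=0$ and $W(1)=W$. The opening rate of the edge $xy$
is
\[
r_{xy}(t):=\frac{q\,\mathbf 1_{T_{xy}>t}}{1+qt}=\frac{\sigma_{xy}(t)}{N\theta_t^2},
\]
so that $\cN_{xy}(t):=\mathbf 1_{T_{xy}\le t}-\int_0^tr_{xy}$ is a martingale for the filtration
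generated by the openings. The entry $W_{xy}$ jumps by $\theta_t$ when the edge opens, and has
derivative $-\theta_tr_{xy}$ otherwise. That is,
\begin{equation}\label{dW}
\dd W(t)=\sum_{x<y}\theta_t\,\Delta^{xy}\,\dd\cN_{xy}(t).
\end{equation}

Let $R_t(z):=(W(t)-z)^{-1}$. A \emph{characteristic} is a continuous, piecewise $C^1$ solution,
in the upper half-plane, of
\begin{equation}\label{char}
\dot z_t=-\ang{R_t(z_t)} .
\end{equation}
Its imaginary part $\eta_t$ is strictly decreasing. The right-hand side of \eqref{char} is
locally Lipschitz in $z_t$ and bounded by $1/\eta_t$. Hence a characteristic can be continued
forwards as long as $\eta_t$ stays away from zero, and it can always be continued backwards to
time $0$. If $z_0$ is deterministic, then $z_t$ is adapted.

\subsection{Two elementary tools}
The first tool is the Bennett--Freedman inequality \cite{Fre,vdG}.

\begin{lemma}\label{lem:exp}
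Let $\mathcal M_t=\sum_{x<y}\int_0^tj_{xy}\,\dd\cN_{xy}$, where the $j_{xy}$ are real and
predictable. Suppose that $|j_{xy}|\le J$ and $\int_0^1\sum_{x<y}r_{xy}j_{xy}^2\,\dd t\le V$ for
deterministic $J,V>0$. Then, for $\lambda,u>0$,
\begin{equation}\label{exp}
\P\Bigl(\sup_{t\le1}|\mathcal M_t|\ge u\Bigr)\le2\exp\bigl(-\lambda u+\lambda^2Ve^{\lambda J}\bigr).
\end{equation}
In particular, $\sup_t|\mathcal M_t|\lesssim\sqrt{LV}+LJ$ with probability at least
$1-N^{-D-3}$.
\end{lemma}

\begin{proof}
No two edges open at the same time, so
$\exp\bigl(\lambda\mathcal M_t-\int_0^t\sum r_{xy}(e^{\lambda j_{xy}}-1-\lambda j_{xy})\bigr)$
is the stochastic exponential of $\sum\int(e^{\lambda j_{xy}}-1)\,\dd\cN_{xy}$. It is therefore a
positive supermartingale. Now \eqref{exp} follows from the maximal inequality and
$e^s-1-s\le s^2e^{|s|}$, applied to $\pm\mathcal M$. For the last claim take
$\lambda=\min\{1/J,\sqrt{L/V}\}$ and $u=(D+7)L/\lambda$.
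\end{proof}

By \eqref{dW}, for real unit vectors $\ba,\bb$ the lemma applies to $W_{\ba\bb}(t)$, with
$j_{xy}=\theta_t(a_xb_y+a_yb_x)$, $J=\theta$ and $V=4/N$. For $\lambda=\kappa L/(2\theta)$ we
have $\lambda^2Ve^{\lambda J}\le L^2pN^{\kappa/2}\le1$. Hence
\begin{equation}\label{Wsmall}
\P\Bigl(\sup_{t\le1}|W_{\ba\bb}(t)|\ge\theta\sqrt L\Bigr)\le2eN^{-\kappa\sqrt L/2}\le N^{-D-3}.
\end{equation}

The second tool is an exact formula for the effect of one edge.

\begin{lemma}\label{lem:edge}
Let $U$ be the resolvent of a real symmetric matrix, and $\tilde U$ the resolvent after adding
$\nu\Delta^{xy}$, where $x\ne y$ and $\nu\in\R$. Suppose that
$Q:=(1+\nu U_{xy})^2-\nu^2U_{xx}U_{yy}\neq0$, and set $\alpha_{xy}:=(1+\nu U_{xy})/Q$ and
$\beta_{xy}:=U_{yy}/Q$. Then
\begin{align}
\tilde U\be_x&=\alpha_{xy}U\be_x-\nu\beta_{yx}U\be_y,\label{col}\\
\tilde U-U&=U\bigl(-\nu\alpha_{xy}\Delta^{xy}+\nu^2\beta_{xy}\be_x\be_x^*
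+\nu^2\beta_{yx}\be_y\be_y^*\bigr)U.\label{jump}
\end{align}
\end{lemma}

\begin{proof}
The identity $U=\tilde U+\nu\tilde U\Delta^{xy}U$ gives
$U\be_x=(1+\nu U_{xy})\tilde U\be_x+\nu U_{xx}\tilde U\be_y$, and the same with $x$ and $y$
exchanged. Solving these two equations yields \eqref{col}. Substituting back yields
\eqref{jump}.
\end{proof}

\subsection{The resolvent along a characteristic}
Let $c\in(0,1)$ be a constant depending only on $\kappa$, to be specified in
Section \ref{sec:back}, and let $\mathbb K:=\{\zeta:\im\zeta\ge c,\ |\zeta|\le1/c\}$.

\begin{proposition}\label{prop:const}
Let $\zeta\in\mathbb K$ and $h\in[\eta_*/2,\im\zeta]$ be deterministic. Let $z_t$ be the
characteristic with $z_0=\zeta$, and let $\tau_0$ be the time at which $\eta_t$ reaches $h$, or
$1$ if it does not. With probability at least $1-N^{-D}$,
\[
\bigl|\bigl(R_t(z_t)+1/\zeta\bigr)_{\ba\bb}\bigr|\lesssim\Psi(h)
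\qquad\text{for all }t\le\tau_0\text{ and }\ba,\bb\in\cV .
\]
\end{proposition}

\begin{proof}
Write $U=U_t:=R_t(z_t)$ and $m_0:=-1/\zeta$. Then $U_0=m_0$, $|m_0|\le1/c$ and
$\im m_0\ge c^3$. Let $\Lambda:=K\Psi(h)$, where the constant $K\ge1$ is chosen at the end of the
proof; until then, implicit constants do not depend on $K$. Choosing $C_0$ after $K$, we have
$\theta\le\Lambda\le c^3/2$. Define the stopping time
\[
\tau:=\tau_0\wedge\inf\Bigl\{t\le\tau_0:\ \max_{\ba,\bb\in\cV}|(U_t-m_0)_{\ba\bb}|\ge\Lambda
\ \text{ or }\ \max_{\ba,\bb\in\cV}|W_{\ba\bb}(t)|\ge\theta\sqrt L\Bigr\}.
\]

\medskip\noindent\emph{Step 1: Bounds before $\tau$.}
Let $t<\tau$ and $\ba,\bb\in\cV$. By the definition of $\tau$ and the Ward identity,
\begin{equation}\label{apriori}
|U_{\ba\bb}|\lesssim1,\qquad U_{\ba x}=m_0a_x+O(\Lambda),\qquad
\sum_x|U_{\ba x}|^2\lesssim\frac1{\eta_t}.
\end{equation}
Also $-\dot\eta_t=\im\ang U\ge c^3/2$ and $h\le\eta_t\le1/c$, so
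\begin{equation}\label{int}
\int_0^\tau\frac{\dd t}{\eta_t}\lesssim L,\qquad
\int_0^\tau\frac{\dd t}{\eta_t^{3/2}}\lesssim\frac1{\sqrt h},\qquad
\int_0^\tau\frac{\dd t}{\eta_t^2}\lesssim\frac1h .
\end{equation}
Next, $\sum_y(1-\sigma_{xy})=1+\sqrt N\,W_{x\be}(t)/\theta_0$. Moreover
$|1-\sigma_{xy}|\le1-\sigma_{xy}+2q$, because $\sigma_{xy}\le1+q$. Therefore
\begin{equation}\label{sigma}
\Bigl|\frac1N\sum_y(1-\sigma_{xy})\Bigr|\lesssim\sqrt{\frac LN},\qquad
\frac1N\sum_y|1-\sigma_{xy}|\lesssim p+\sqrt{\frac LN}.
\end{equation}
Finally, for $x\ne y$, apply Lemma \ref{lem:edge} to $U$ with $\nu=\theta_t$. Since
$|U_{xy}|\le\Lambda$ and $\theta\le\Lambda$, we have
$Q=1-\theta_t^2m_0^2+O(\theta|U_{xy}|+\theta^2\Lambda)=1+O(\theta\Lambda)$. Hence
\begin{equation}\label{ab}
\alpha_{xy}=1+\theta_t^2m_0^2+O(\theta|U_{xy}|+\theta^2\Lambda)=1+O(\theta\Lambda),\qquad
\beta_{xy}=U_{yy}+O(\theta\Lambda).
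\end{equation}

\medskip\noindent\emph{Step 2: The evolution equation.}
When the edge $xy$ opens, $U$ jumps by the matrix $Y^{xy}$ on the right-hand side of
\eqref{jump}, evaluated at the left limit $U_{t-}$. Between openings, \eqref{dW} and
\eqref{char} give $\dot U=\sum_{x<y}r_{xy}\theta_tU\Delta^{xy}U-\ang UU^2$. We compensate the
jumps and use $r_{xy}\theta_t^2=\sigma_{xy}/N$. For $t\le\tau$ this gives
\begin{equation}\label{evol}
U_t-m_0=-m_0^2W(t)+\sum_{x<y}\int_0^t\bigl(Y^{xy}+m_0^2\theta_s\Delta^{xy}\bigr)\dd\cN_{xy}(s)
+\int_0^tU_sB_sU_s\,\dd s,
\end{equation}
where we have added and subtracted $m_0^2W(t)$, and $B=B_t$ is the symmetric matrix
\[
B_{xy}:=\frac{\sigma_{xy}(1-\alpha_{xy})}{N\theta_t}\quad(x\ne y),\qquad
B_{xx}:=\frac1N\sum_{y\ne x}\sigma_{xy}\beta_{xy}-\ang U .
\]

\medskip\noindent\emph{Step 3: The drift.}
On the diagonal of $B$ the leading terms cancel. By \eqref{ab}, \eqref{sigma} and
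$U_{yy}=m_0+O(\Lambda)$,
\[
B_{xx}=\frac1N\sum_y(\sigma_{xy}-1)U_{yy}+O(\theta\Lambda)
=O\Bigl(\sqrt{L/N}+(\theta+p)\Lambda\Bigr).
\]
Set $B':=B+\theta_tm_0^2\Pi$. For $x\neq y$, \eqref{ab} gives
$N|B'_{xy}|\lesssim\theta|1-\sigma_{xy}|+|U_{xy}|+\theta\Lambda$. By \eqref{apriori} and
Cauchy--Schwarz, $N^{-1}\sum_y|U_{xy}|\lesssim(N\eta_t)^{-1/2}$. As $B'$ is symmetric, the Schur
test and \eqref{sigma} yield
\[
\|B'\|\le\max_x\sum_y|B'_{xy}|\lesssim\sqrt{\frac L{N\eta_t}}+(\theta+p)\Lambda .
\]
By \eqref{apriori},
$|(UBU)_{\ba\bb}|\lesssim\theta|U_{\ba\be}U_{\be\bb}|+\|B'\|/\eta_t\lesssim\theta+\|B'\|/\eta_t$.
Thus \eqref{int} gives
\begin{equation}\label{drift}
\int_0^\tau|(UBU)_{\ba\bb}|\,\dd t\lesssim\Psi(h)+L(\theta+p)\Lambda .
\end{equation}

\medskip\noindent\emph{Step 4: The martingale.}
The $\ba\bb$ entry of the integrand of the stochastic integral in \eqref{evol} is
$j_{xy}=k_{xy}+k_{yx}$, where
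\[
k_{xy}:=\theta_t\bigl(m_0^2a_xb_y-\alpha_{xy}U_{\ba x}U_{y\bb}\bigr)
+\theta_t^2\beta_{xy}U_{\ba x}U_{x\bb}.
\]
It is evaluated at left limits, so the bounds of Step 1 apply up to and including time $\tau$.
By \eqref{apriori} and \eqref{ab} the bracket is $O(\Lambda)$, so $|j_{xy}|\lesssim\theta\Lambda$.
Using $r_{xy}\theta_t^2\le2/N$ and $|U_{\ba x}|^2\lesssim a_x^2+\Lambda^2$, we also find
\[
\sum_{x<y}r_{xy}|j_{xy}|^2\lesssim\frac1N\sum_{x,y}\Bigl(a_x^2b_y^2+|U_{\ba x}U_{y\bb}|^2
+\theta^2|U_{\ba x}U_{x\bb}|^2\Bigr)
\lesssim\frac1{N\eta_t^2}+\theta^2+\frac{\theta^2\Lambda^2}{\eta_t}.
\]
By \eqref{int}, Lemma \ref{lem:exp} applies to the real and imaginary parts of
$j_{xy}\mathbf 1_{t\le\tau}$, with $J\lesssim\theta\Lambda$ and
$V\lesssim(Nh)^{-1}+\theta^2+L\theta^2\Lambda^2$. Hence, with probability at least
$1-2N^{-D-3}$, the $\ba\bb$ entry of the stochastic integral is $O(\Psi(h)+L\theta\Lambda)$ for
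all $t\le\tau$.

\medskip\noindent\emph{Step 5: Conclusion.}
Insert \eqref{Wsmall}, \eqref{drift} and Step 4 into \eqref{evol}, and take a union bound over
$\ba,\bb\in\cV$. With probability at least $1-N^{-D}$, we have $|W_{\ba\bb}(t)|<\theta\sqrt L$
for all $t\le1$, and
\[
\sup_{t\le\tau}\max_{\ba,\bb\in\cV}|(U_t-m_0)_{\ba\bb}|\le C_1\bigl(\Psi(h)+L(\theta+p)\Lambda\bigr),
\]
where $C_1\ge1$ depends on neither $K$ nor $C_0$. Choose $K:=4C_1$, and then $C_0$ so large that
$C_1L(\theta+p)\le1/4$. The right-hand side is then at most $\Lambda/2$. If $\tau<\tau_0$, then by
right-continuity one of the two inequalities defining $\tau$ holds at time $\tau$, which we have
just excluded. Hence $\tau=\tau_0$.
\end{proof}

\subsection{From characteristics to spectral parameters}\label{sec:back}

\begin{proof}[Proof of Proposition \ref{prop:law}]
For $\im z>0$, let $\zeta(z)$ be the starting point of the characteristic with $z_1=z$. It
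depends continuously on $z$, and $|\zeta(z)-z|\le1/\eta$. We shall show that it is close to
$\omega(z):=z+m(z)=-1/m(z)$. Choose $\delta\in(0,1/3)$, depending only on $\kappa$, such that
$\im\omega(z)\ge3\delta$ whenever $|E|\le2-\kappa/2$ and $\eta>0$. Set $c:=\delta/3$ and
\[
\mathbb S:=\{z:|E|\le2-\kappa/2,\ \eta_*\le\eta\le1/\delta\}.
\]
If $z\in\mathbb S$ and $|\zeta(z)-\omega(z)|\le2\delta$, then $\zeta(z)\in\mathbb K$.

Apply Proposition \ref{prop:const}, with $D+11$ in place of $D$, to all starting points in an
$N^{-5}$-net of $\mathbb K$ of size $O(N^{10})$, and to all admissible $h=2^{k-1}\eta_*$,
$k\ge0$. We work on the intersection of these events, which has probability at least $1-N^{-D}$.
The rest of the argument is deterministic.

Any two characteristics $z_t\neq z_t'$ satisfy, by the resolvent identity, Cauchy--Schwarz and
the Ward identity,
\[
\frac{\dd}{\dd t}\log|z_t-z_t'|\le|\ang{R_t(z_t)R_t(z_t')}|
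\le\frac12\Bigl(\frac{\im\ang{R_t(z_t)}}{\eta_t}+\frac{\im\ang{R_t(z_t')}}{\eta_t'}\Bigr)
=-\frac12\frac{\dd}{\dd t}\log(\eta_t\eta_t').
\]
Thus $|z_t-z_t'|\sqrt{\eta_t\eta_t'}$ is nonincreasing.

Suppose that $z\in\mathbb S$ and $|\zeta-\omega|\le2\delta$, where $\zeta=\zeta(z)$ and
$\omega=\omega(z)$. Let $z_t$ be the characteristic from $\zeta$ to $z$, so that $\eta_t\ge\eta$.
Let $z_t'$ start from a net point within $N^{-5}$ of $\zeta$, and pick
$h=2^{k-1}\eta_*\in(\eta/4,\eta/2]$. As long as $\eta_t'\ge h$, we have
$|z_t-z_t'|\le N^{-5}/(ch)\lesssim N^{-4}$. So $\eta_t'$ does not reach $h$ for $t\le1$, and
$\|R_t(z_t)-R_t(z_t')\|\lesssim N^{-2}$. Proposition \ref{prop:const} for $z_t'$ therefore gives
\begin{equation}\label{along}
\bigl|\bigl(R_t(z_t)+1/\zeta\bigr)_{\ba\bb}\bigr|\lesssim\Psi(\eta)
\qquad(t\in[0,1],\ \ba,\bb\in\cV).
\end{equation}
Integrating \eqref{char}, we get $z=\zeta+1/\zeta+O(\Psi(\eta))$. On the other hand
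$z=\omega+1/\omega$, so that
\[
\zeta+\frac1\zeta-z=(\zeta-\omega)\,\frac{\zeta+m(z)}{\zeta},\qquad\text{where}\quad
\Bigl|\frac{\zeta+m(z)}\zeta\Bigr|\ge\frac{\im\zeta}{|\zeta|}\ge c^2 .
\]
Hence $|\zeta-\omega|\lesssim\Psi(\eta)$. In particular $|\zeta-\omega|\le\delta$ if $C_0$ is
large.

We have shown that the continuous function $|\zeta-\omega|$ takes no value in $(\delta,2\delta]$
on the connected set $\mathbb S$. For $\eta=1/\delta$ it is at most $2/\eta=2\delta$. It is
therefore at most $\delta$ on all of $\mathbb S$. Consequently, for every $z\in\mathbb S$, we
have \eqref{along} and $-1/\zeta=m(z)+O(\Psi(\eta))$. Setting $t=1$ concludes the proof.
\end{proof}

\section{Local spectral statistics: Proof of Theorem \ref{thm:GOE}}\label{sec:GOE}

\subsection{Preliminaries}
We use the case $\beta=1$ of the bulk convergence criterion in \cite[Section 1.1]{BH}, in the
following special form.

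\begin{theorem}[Bourgade--Huang]\label{thm:BH}
Let $\mu_N$ be a random configuration of $N$ points in $\R$, let $b_N\in\R$, and set
$s(w):=b_N+\int(x-w)^{-1}\mu_N(\dd x)$. Suppose that for every $k\ge1$, uniformly for
$w_1,\dots,w_k$ in compact subsets of $\C\setminus\R$,
\begin{multline}\label{loop}
\E\biggl[\bigl(1+s(w_1)^2+s'(w_1)\bigr)\prod_{j=2}^ks(w_j)
+2\sum_{j=2}^k\partial_{w_j}\frac{s(w_1)-s(w_j)}{w_1-w_j}\prod_{i\ne1,j}s(w_i)\biggr]\\
=o(1)\Bigl(1+\E\max_j|s(w_j)|^{k+1}\Bigr).
\end{multline}
Then $\mu_N$ converges in distribution, for the vague topology, to the $\mathrm{Sine}_1$ process
of intensity $1/\pi$.
\end{theorem}

As in \cite{BH,HK}, we verify \eqref{loop} by integration by parts. The idea of bounding
diagonal resolvent entries on average by $\im\ang G$ is from \cite{HK}; the estimate
\eqref{micro} below replaces the interpolation argument used there.

For $x\ne y$, let $\partial_{xy}$ be the derivative in the direction $\Delta^{xy}$. For a smooth
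function $\Phi$ of the matrix, $\theta^2p(1-p)=1/N$ implies
\begin{equation}\label{ibp}
\E[W_{xy}\Phi]=\frac1N\E[\nabla_{xy}\Phi],\qquad
\nabla_{xy}\Phi:=\frac{\Phi|_{A_{xy}=1}-\Phi|_{A_{xy}=0}}{\theta}.
\end{equation}
Here $\nabla_{xy}\Phi$ is an average of $\partial_{xy}\Phi$ over matrices $H+\nu\Delta^{xy}$ with
$|\nu|\le\theta$. A tilde indicates evaluation at such a matrix.

\subsection{Verification of the loop equations}
We take $\mu_N=\mu^E$ and $b_N=E/(2\varrho)$. Fix $k$ and a compact set containing the $w_j$,
and put
\[
z_j:=E+\frac{w_j}{N\varrho},\qquad G_j:=G(z_j),\qquad
g_j:=\ang{G_j}+\frac E2=\varrho\,s(w_j),\qquad\Gamma:=1+\max_j|g_j| .
\]
Write $G:=G_1$, $F:=\prod_{j\ge2}g_j$ and $F_j:=\prod_{i\ne1,j}g_i$. Decrease $\kappa$ so that
$\kappa<1$ and $|E|<2-\kappa$. By Theorem \ref{thm:law} and a union bound, there is a constant
$C_0$ such that, for large $N$ and with probability at least $1-N^{-k-3}$,
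\[
|G_{\ba\bb}(E'+\ii\eta_*)|\lesssim1\qquad
(|E'|\le2-\kappa,\ \ba,\bb\in\{\be_1,\dots,\be_N,\be\}).
\]
Implicit constants may now depend on $C_0$, $E$, $k$ and the compact set. All random variables
below are deterministically $O(N^{k+2})$, so the complementary event contributes $O(1/N)$ to
expectations. We work on the good event.

\medskip\noindent\emph{Resolvent entries.}
Suppose that $\im z_j>0$, and let $z^*:=\re z_j+\ii\eta_*$. Then
$G_j-G(z^*)=(z_j-z^*)G_jG(z^*)$. Cauchy--Schwarz, the Ward identity and $|\im z_j|\asymp1/N$
give, for $\ba,\bb$ as above,
\begin{equation}\label{micro}
|(G_j)_{\ba\bb}|^2\lesssim1+\eta_*^2\cdot N|\im(G_j)_{\ba\ba}|\cdot\frac1{\eta_*}
\lesssim1+L\,|\im(G_j)_{\ba\ba}| .
\end{equation}
The same holds for $\im z_j<0$, by conjugation. Taking first $\bb=\ba$, we deduce that all these
entries are $O(L)$.

Let $\mathcal X$ be the family of the matrices $G_j$ and $G_j^2/N$, and define
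\[
d_x:=\max_{X\in\mathcal X}|X_{xx}|,\qquad
o_{xy}:=\max_{X\in\mathcal X}|X_{xy}|+\theta d_xd_y .
\]
The Ward identity gives $|(G_j^2)_{xy}|^2/N^2\lesssim|\im(G_j)_{xx}\im(G_j)_{yy}|$, as well as
$N^{-2}\sum_{x,y}|X_{xy}|^2\lesssim\Gamma$ for $X\in\mathcal X$. Together with \eqref{micro} and
$\theta L\to0$, this yields
\begin{equation}\label{do}
d_x+o_{xy}\lesssim L,\qquad\frac1N\sum_xd_x^2\lesssim L\Gamma,\qquad
\frac1{N^2}\sum_{x,y}o_{xy}^2\lesssim\Gamma^2 .
\end{equation}
Lemma \ref{lem:edge} applies to $G_j$ with $Q=1+O(\theta L)$. It shows that $\tilde G_j\be_x$ is
a linear combination of $G_j\be_x$ and $G_j\be_y$ with coefficients $O(1)$ and $O(\theta d_x)$,
and similarly with $x$ and $y$ exchanged. We pair these vectors with $\be_x$, with $\be_y$, and
with each other. This gives $|\tilde X_{xx}|\lesssim d_x$, $|\tilde X_{yy}|\lesssim d_y$ and
$|\tilde X_{xy}|\lesssim o_{xy}$ for $X\in\mathcal X$. Since
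$\partial_{xy}g_j=-2(G_j^2)_{xy}/N$, we also get $\tilde g_j=g_j+O(\theta L)$.

\medskip\noindent\emph{The remainder.}
Each derivative $\partial_{xy}$ creates one further entry of a matrix in $\mathcal X$, one
further index $x$, and one further index $y$. So each term of $\partial_{xy}^2(G_{xy}F)$ consists
of at most $k-1$ factors $g_j$ and exactly three entries. Their indices are either $xx,yy,xy$ or
$xy,xy,xy$. By Cauchy--Schwarz and \eqref{do},
\[
\frac1{N^2}\sum_{x\ne y}\bigl|(\nabla_{xy}-\partial_{xy})(G_{xy}F)\bigr|
\lesssim\frac{\theta\,\Gamma^{k-1}}{N^2}\sum_{x,y}\bigl(d_xd_yo_{xy}+o_{xy}^3\bigr)
\lesssim\theta L\,\Gamma^{k+1}.
\]

\medskip\noindent\emph{The main terms.}
We have
\[
\partial_{xy}(G_{xy}F)=-(G_{xx}G_{yy}+G_{xy}^2)F-\frac2N\sum_{j\ge2}G_{xy}(G_j^2)_{xy}F_j .
\]
Including the terms $x=y$ of the right-hand side changes its average over $x,y$ by
$O(L^2\Gamma^{k-1}/N)$. Moreover,
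$\ang{WG}=1+\hat z_1\ang G-p\theta G_{\be\be}=1+E\ang G+O(\theta L\Gamma)$. Applying \eqref{ibp}
to $\E[\ang{WG}F]=N^{-1}\sum_{x\neq y}\E[W_{xy}G_{xy}F]$, we conclude that
\[
\E\biggl[\Bigl(1+E\ang G+\ang G^2+\frac{\ang{G^2}}N\Bigr)F
+\frac2{N^2}\sum_{j\ge2}\ang{GG_j^2}F_j\biggr]=O\bigl(\theta L\,\E\Gamma^{k+1}\bigr).
\]
Finally,
\[
1+E\ang G+\ang G^2=\varrho^2\bigl(1+s(w_1)^2\bigr),\quad
\frac{\ang{G^2}}N=\varrho^2s'(w_1),\quad
\frac{\ang{GG_j^2}}{N^2}=\varrho^3\partial_{w_j}\frac{s(w_1)-s(w_j)}{w_1-w_j}.
\]
So the expectation above is $\varrho^{k+1}$ times the left-hand side of \eqref{loop}. Since
$\theta L\to0$, Theorem \ref{thm:GOE} follows from Theorem \ref{thm:BH}. \qed

\appendix
\section{The average local law}\label{app:av}

Nothing above depends on this appendix. The proof uses integration by parts as in \cite{HKR,LS},
with test functions chosen in the spirit of Stein's method for concentration \cite{Cha}.

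\begin{proposition}\label{prop:av}
With probability at least $1-N^{-D}$,
\[
|\ang{G(z)-M(z)}|\lesssim\frac{\Psi(\eta)}{\sqrt{N\eta}}+\frac1{Np}
\qquad\text{for all }z\in\mathbb D_\kappa .
\]
\end{proposition}

\begin{proof}
By \eqref{rank1} and the Ward identity, $|\ang{G(z)}-\ang{R(\hat z)}|\le1/(N\eta)$. Also
$\ang{M(z)}=m(\hat z)+O(1/N)$. By \eqref{stab} and a net argument, it suffices to bound
\[
P:=1+z\ang R+\ang R^2=\ang{WR}+\ang R^2
\]
at a single $z\in\mathbb D_{\kappa/2}$, with probability at least $1-N^{-D}$ for arbitrary $D$.
Let $X$ be one of $\pm\re P$, $\pm\im P$. Set
\[
\psi:=(N\eta)^{-1/2}+\theta,\qquad u_{xy}:=|R_{xy}|+\theta,\qquad
v_{xy}:=\eta|(R^2)_{xy}|+\theta .
\]
On the event of Proposition \ref{prop:law}, the Ward identity shows that $u_{xy}$ and $v_{xy}$
are $O(1)$, and that their mean squares over $x,y$ are $O(\psi^2)$. By \eqref{col},
\[
\tilde R_{xx}=R_{xx}+O(\theta u_{xy}),\qquad|\tilde R_{xy}|\lesssim u_{xy},\qquad
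\eta|(\tilde R^2)_{xy}|\lesssim v_{xy}.
\]
Hence $|\partial_{xy}X|\lesssim v_{xy}/(N\eta)$ for all $|\nu|\le\theta$. It follows that
$|\tilde X-X|\lesssim\theta v_{xy}/(N\eta)$, which is at most a deterministic
$b\lesssim\theta/(N\eta)$.

Let $\ell:=\psi/\sqrt{N\eta L}$ and $t>0$. Let $\phi$ be a smooth function with
$0\le\phi'\le2/\ell$ that equals $0$ on $(-\infty,t]$ and $1$ on $[t+\ell,\infty)$. The preceding
bounds give
\[
\bigl|\nabla_{xy}\bigl(R_{xy}\phi(X)\bigr)+R_{xx}R_{yy}\phi(X)\bigr|
\lesssim\Bigl(u_{xy}^2+\frac{u_{xy}v_{xy}}{N\eta\ell}\Bigr)\mathbf 1_{X\ge t-b}.
\]
We average over $x\ne y$ and use \eqref{ibp}. The missing terms $x=y$ contribute
$O(\phi(X)/N)$, and $1/N\le\psi^2$. Off the event of Proposition \ref{prop:law}, all quantities
are bounded by a fixed power of $N$, and we make the probability of that event as small a power
as we need. We obtain
\[
t\,\P(X\ge t+\ell)\le\E[X\phi(X)]\le|\E[P\phi(X)]|\le t_0\,\P(X\ge t-b)+N^{-D-2},
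\]
where $t_0:=C\bigl(\psi^2+\psi\sqrt{L/(N\eta)}\bigr)\ge1/N$ for a constant $C$. Thus, for
$t\ge et_0$,
\[
\P(X\ge t+\ell)\le e^{-1}\P(X\ge t-b)+N^{-D-1}.
\]
Iterating $\lceil(D+1)L\rceil$ times, we find that with probability at least $1-3N^{-D-1}$,
\[
X\le et_0+\lceil(D+1)L\rceil(\ell+b)\lesssim\frac{\Psi(\eta)}{\sqrt{N\eta}}+\theta^2 .
\]
Here we used $\psi\sqrt L=\Psi(\eta)$ and $L\theta\le1$. A union bound over the four choices of
$X$ concludes the proof.
\end{proof}

\begin{remark}[The term $1/(Np)$ is necessary]
This is the correction to the semicircle law identified by Lee and Schnelli \cite{LS}. To see it
here, take $Np=L^3$ and $z=\ii$, and evaluate $R$, $m$ and $P$ at $\hat z$. Then $\|R\|\le1$, so
$\nabla_{xy}R_{xy}=O(1)$. If $A_{xy}=0$, then \eqref{jump} gives
\[
\nabla_{xy}R_{xy}=-R_{xx}R_{yy}-\theta^2R_{xx}^2R_{yy}^2+O(|R_{xy}|+\theta^4).
\]
By \eqref{ibp}, the Ward identity and Proposition \ref{prop:law},
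\[
\E P=-\frac{\theta^2}{N^2}\sum_{x,y}\E\bigl[R_{xx}^2R_{yy}^2\bigr]+O(N^{-1/2}+p+\theta^4)
=-\bigl(m^4+o(1)\bigr)\theta^2 .
\]
Since $|P|\lesssim|\ang R-m|$, it follows that $\E|\ang{G(\ii)-M(\ii)}|\gtrsim L^{-3}$. Without
the term $1/(Np)$, Proposition \ref{prop:av} with $D=1$ would bound this expectation by
$O(N^{-1/2})$. By Remark \ref{rem:M}, the same applies to the matrix $M$ of \cite{HK}.
\end{remark}

\end{document}
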